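\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.85in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\noindent{\bf\large The $(p,q)$-Type Strong Law of Large Numbers for Arbitrary
Banach Spaces and Arbitrary Weights}

\vskip 0.4cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}~~Let $S_n$, $n\geq1$, be the partial sums of independent
random variables with values in a separable Banach space $\B$. For arbitrary
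weights $a_n\geq0$ and every $0<q<\infty$, we give necessary and sufficient
conditions for $\sum_n a_n\|S_n\|^q$ to converge almost surely. Nothing is
assumed about the geometry of $\B$ or the regularity of the weights. For real
summands, and for identically distributed summands in $L_r$, the criterion
consists of three explicit conditions on the distributions. The weights
$a_n=n^{-1-q/p}$, $0<p<2$, give the $(p,q)$-type strong law of Li, Qi, and
Rosalsky. We show that, in every $\B$, a random variable $X$ obeys this law if
and only if
\[
\sum_{n=1}^\infty\frac1n\left(\frac{\operatorname{med}\|S_n\|}{n^{1/p}}\right)^q<\infty
\quad\mbox{and}\quad
\begin{cases}
\mbox{no further condition} & \mbox{if } q<p,\\[1mm]
\displaystyle\int_1^\infty \PP(\|X\|^p>t)
\ln\Big(e+\frac1{t\,\PP(\|X\|^p>t)}\Big)dt<\infty & \mbox{if } q=p,\\[3mm]
\E\|X\|^p<\infty & \mbox{if } q>p.
\end{cases}
\]
For $1\leq p<2$ and any fixed $q$, the real-valued criterion remains valid in
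$\B$ exactly when $\B$ is of stable type $p$. We also settle the case
$0<q<1=p$, where a previously stated criterion fails even on the real line.

\vskip 0.3cm

\noindent{\bf Running Head}: Weighted series of partial sums

\section{Introduction}

In this paper $(\B,\|\cdot\|)$ is a real separable Banach space,
$\{X_n;~n\geq1\}$ is a sequence of independent $\B$-valued random variables, and
$S_n=X_1+\cdots+X_n$. When the $X_n$ are identically distributed, $X$ denotes a
random variable with their common law. The Kolmogorov-Marcinkiewicz-Zygmund
strong law of large numbers (SLLN) has the following form, which holds in every
$\B$.

\begin{theorem}\label{t:AVA}
{\rm (Azlarov and Volodin \cite{AV}, de Acosta \cite{dA})}. For $0<p<2$ and
independent copies of $X$, one has $S_n/n^{1/p}\to0$ almost surely (a.s.) if and
only if $\E\|X\|^p<\infty$ and $S_n/n^{1/p}\to0$ in probability.
\end{theorem}

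Let $\{R_n;~n\geq1\}$ be a Rademacher sequence, independent of all other random
variables. The space $\B$ has {\it Rademacher type} $r\in[1,2]$ if
$\E\|\sum R_kv_k\|^r\leq C\sum\|v_k\|^r$ for all finite sequences $\{v_k\}$ in
$\B$. It has {\it stable type} $p\in[1,2)$ if $\sum\Theta_kv_k$ converges a.s.\
whenever $\sum\|v_k\|^p<\infty$, the $\Theta_k$ being independent standard
symmetric $p$-stable random variables. For $1\leq p<2$, de Acosta \cite{dA} also
showed that convergence in probability may be replaced by $\E X=0$ in
Theorem~\ref{t:AVA} exactly in the spaces of Rademacher type $p$.

Hechner and Heinkel \cite{HH} determined when $\sum n^{-1-1/p}\E\|S_n\|$
converges in a space of stable type $p\in(1,2)$. Their work led Li, Qi, and
Rosalsky \cite{LQR11,LQR15,LQR16} to the following notion.

\begin{definition}
For $0<p<2$ and $0<q<\infty$, write $X\in SLLN(p,q)$ if the partial sums of
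independent copies of $X$ satisfy
\[
\sum_{n=1}^\infty\frac1n\left(\frac{\|S_n\|}{n^{1/p}}\right)^q<\infty\quad\mbox{a.s.}
\]
\end{definition}

This property implies $S_n/n^{1/p}\to0$ a.s.\ \cite{LQR15}. With
\[
u_n=\inf\{t\geq0:~\PP(\|X\|>t)<1/n\},\quad n\geq1,
\]
the main results of \cite{LQR16} read as follows.

\begin{theorem}\label{t:LQR}
{\rm (Li, Qi, and Rosalsky \cite{LQR16})}. If $0<p<1$ and $q>p$, then
$X\in SLLN(p,q)$ if and only if $\E\|X\|^p<\infty$. If $1\leq p<2$, $q\geq1$,
and $\B$ is of stable type $p$, then $X\in SLLN(p,q)$ if and only if $\E X=0$,
\begin{equation}\label{old}
\begin{cases}
\displaystyle\int_0^\infty\PP^{q/p}(\|X\|^q>t)\,dt<\infty & \mbox{if } q<p,\\[3mm]
\displaystyle\E\|X\|^p<\infty\mbox{ and }
\sum_{n=1}^\infty\frac1n\int_{\min\{u_n^p,n\}}^n\PP(\|X\|^p>t)\,dt<\infty
& \mbox{if } q=p,\\[3mm]
\E\|X\|^p<\infty & \mbox{if } q>p,
\end{cases}
\end{equation}
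and, when $p=1$, also $\sum_n n^{-1}\|\E XI\{\|X\|\leq n\}\|^q<\infty$.
\end{theorem}

The remaining values of $(p,q)$ were taken up by Th\`anh \cite{Th}. He
characterized $SLLN(p,q)$ for $0<q\leq p<1$. For $0<q<1\leq p<2$ and $\B$ of
stable type $p$, he stated that $X\in SLLN(p,q)$ if and only if $\E X=0$ and the
first line of \eqref{old} holds. He also characterized stable type $p$ through
the validity of the law for stochastically dominated sequences that need not be
identically distributed. His criterion is correct for $p>1$, but
Example~\ref{e:one} shows that it fails for $p=1$. (We refer to the arXiv
version of \cite{Th} and have not compared it with the journal version.)

For $p\geq1$ all of these criteria require stable type $p$. This excludes
$\ell_p$, $L_1[0,1]$, $c_0$, and $C[0,1]$, so they give no counterpart of
Theorem~\ref{t:AVA}. They are also confined to power weights. We remove both
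restrictions, as well as the assumption of identical distribution.

\begin{description}
\item{\bf (i)} We characterize the a.s.\ convergence of $\sum a_n\|S_n\|^q$ for
all $\B$, all weights, all $q>0$, and all independent summands
(Theorem~\ref{t:gen}). On the real line the result is an explicit three-series
theorem (Theorem~\ref{t:real}).

\item{\bf (ii)} For identically distributed summands the tail condition becomes
a single integral test (Theorem~\ref{t:iid}), and the whole criterion is
explicit in each $L_r$, $1\leq r<\infty$ (Theorem~\ref{t:Lr}).

\item{\bf (iii)} For every $(p,q)$ we obtain the counterparts of
Theorem~\ref{t:AVA} and of de Acosta's geometric theorem
(Theorems~\ref{t:pq} and \ref{t:geo}). These include the case $0<q<1=p$.
\end{description}

Our method rests on the stopping time argument of Hoffmann-J{\o}rgensen
\cite{HJ}. Truncation at quantiles was used for this problem in \cite{HH}, and
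truncation governed by the tails of the weights was used in \cite{LQR15,LQR16}.
For a related problem, the membership of the paths of a stable process in an
Orlicz space, see Norvai\v{s}a and Samorodnitsky \cite{NS}.

Section 2 contains the statements, Section 3 the proofs, and Section 4 three
examples.

\section{Statement of the main results}

Fix $0<q<\infty$ and numbers $a_n\geq0$, and put
\[
W=\sum_{n=1}^\infty a_n\|S_n\|^q,\qquad b_n=\sum_{k=n}^\infty a_k,\qquad
m_n=\inf\{t\geq0:~\PP(\|S_n\|\leq t)\geq1/2\}.
\]
We assume that $0<b_n<\infty$ for all $n$; the other cases are degenerate
(Remark~\ref{r:deg}). A prime denotes an independent copy, and
$\hat X_k=X_k-X_k'$, $\hat S_n=S_n-S_n'$. For a sequence $\{V_k\}$ of random
variables let
\[
\Gamma(\{V_k\})=\sum_{n=1}^\infty a_n\int_0^\infty
\min\Big\{1,\sum_{k\leq n:~b_kt<1}\PP(\|V_k\|^q>t)\Big\}\,dt.
\]

\begin{theorem}\label{t:gen}
For independent $\B$-valued random variables $X_n$, the following are equivalent:
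\begin{description}
\item{\bf (i)} $W<\infty$ a.s.;
\item{\bf (ii)} $\sum_n a_nm_n^q<\infty$ and $\Gamma(\{\hat X_k\})<\infty$;
\item{\bf (iii)} $\sum_n a_nm_n^q<\infty$ and, for some nonrandom
$x_1,x_2,\ldots\in\B$,
\begin{equation}\label{max}
\sum_{n=1}^\infty a_n\max_{k\leq n}\|X_k-x_k\|^q<\infty\quad\mbox{a.s.}
\end{equation}
\end{description}
\end{theorem}

\begin{remark}\label{r:deg}
If only finitely many $a_n$ are positive, then $W$ is finite. If
$\sum a_n=\infty$ and $W<\infty$ a.s., then \eqref{symmax} below still holds and
forces each $X_k$ to be a.s.\ constant. The theorem does not extend to
$q=\infty$: for $X_k=R_k$ the medians and the maximal summands are $O(\sqrt n)$,
while $\sup_n|S_n|/\sqrt n=\infty$ a.s.
\end{remark}

On the real line the medians $m_n$ can be eliminated.

\begin{theorem}\label{t:real}
Let the $X_k$ be independent and real-valued, and let $x_k$ be a median of
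$X_k$. Put $Z_k=X_k-x_k$,
\[
t_n=\inf\Big\{t\geq0:~\sum_{k=1}^n\PP(|Z_k|>t)\leq\frac12\Big\},\qquad
Z_{n,k}=Z_kI\{|Z_k|\leq t_n\}.
\]
Then $W<\infty$ a.s.\ if and only if
\[
\Gamma(\{Z_k\})<\infty,\qquad
\sum_{n=1}^\infty a_n\Big|\sum_{k=1}^n(x_k+\E Z_{n,k})\Big|^q<\infty,\qquad
\sum_{n=1}^\infty a_n\Big(\sum_{k=1}^n\Var Z_{n,k}\Big)^{q/2}<\infty.
\]
\end{theorem}

In the rest of this section the $X_n$ are independent copies of $X$. Put
\[
G(t)=\PP(\|X\|^q>t),\qquad N(t)=\#\{k:~b_kt\geq1\},\qquad
b(x)=b_{\lceil x\rceil}\quad(x>0),
\]
and
\[
\J=\int_0^\infty G(t)\int_{N(t)}^{N(t)+1/G(t)}b(x)\,dx\,dt,\qquad
\J_0=\int_0^\infty G(t)\int_0^{1/G(t)}b(x)\,dx\,dt.
\]
Here and in \eqref{T} the integrand is $0$ where the tail probability vanishes.
Call a sequence $t_n\geq0$ {\it admissible} if $n\PP(\|X\|>t_n)\leq1$ for all
$n$ and $\sum a_nt_n^q<\infty$.

\begin{theorem}\label{t:iid}
For independent copies of a $\B$-valued random variable $X$, the following hold.
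\begin{description}
\item{\bf (a)} $W<\infty$ a.s.\ if and only if $\J<\infty$ and
$\sum_n a_nm_n^q<\infty$.
\item{\bf (b)} Suppose that $\J<\infty$. Then $\{u_n\}$ is admissible. For any
admissible $\{t_n\}$ and any $r>0$, one has $W<\infty$ a.s.\ if and only if
\[
\sum_{n=1}^\infty a_n\big(\E\|U_n\|^r\big)^{q/r}<\infty,\quad\mbox{where}\quad
U_n=\sum_{k=1}^nX_kI\{\|X_k\|\leq t_n\}.
\]
\item{\bf (c)} $\E W<\infty$ if and only if $\J_0<\infty$ and
$\sum_n a_nm_n^q<\infty$.
\end{description}
\end{theorem}

For a real random variable $\zeta$ define
\[
\kappa_{n,r}(\zeta)=
\begin{cases}
\displaystyle\int_0^\infty\min\big\{1,\,n\E\min\{1,\zeta^2/y^2\}\big\}\,y^{r-1}dy
& \mbox{if } 1\leq r<2,\\[3mm]
(n\E\zeta^2)^{r/2}+n\E|\zeta|^r & \mbox{if } r\geq2.
\end{cases}
\]

\begin{theorem}\label{t:Lr}
Let $\B=L_r(\mu)$ be separable, with $\mu$ $\sigma$-finite and $1\leq r<\infty$.
Take a jointly measurable version of $X$ and put $\xi_n=XI\{\|X\|\leq u_n\}$.
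Then $W<\infty$ a.s.\ if and only if
\[
\J<\infty,\qquad\sum_{n=1}^\infty a_n\|n\E\xi_n\|^q<\infty,\qquad
\sum_{n=1}^\infty a_n\Big(\int\kappa_{n,r}(\xi_n(s))\,\mu(ds)\Big)^{q/r}<\infty.
\]
When $\J<\infty$, any admissible sequence may be used in place of $\{u_n\}$.
\end{theorem}

For $r=2$, and so for every Hilbert space, the last condition is
$\sum a_n(n\E\|\xi_n\|^2)^{q/2}<\infty$.

We now turn to $SLLN(p,q)$. For its weights, $\J<\infty$ turns out to be the
{\it tail condition}
\begin{equation}\label{T}
\begin{cases}
\displaystyle\int_0^\infty\PP^{q/p}(\|X\|^q>t)\,dt<\infty & \mbox{if } q<p,\\[3mm]
\displaystyle\int_1^\infty\PP(\|X\|^p>t)
\ln\Big(e+\frac1{t\,\PP(\|X\|^p>t)}\Big)dt<\infty & \mbox{if } q=p,\\[3mm]
\E\|X\|^p<\infty & \mbox{if } q>p.
\end{cases}
\end{equation}
Interchanging the sum and the integral in the second line of \eqref{old} shows
that \eqref{T} is another form of \eqref{old}.

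\begin{theorem}\label{t:pq}
Let $0<p<2$ and $0<q<\infty$, and let $\B$ be arbitrary. Then $X\in SLLN(p,q)$
if and only if \eqref{T} holds and
\begin{equation}\label{M}
\sum_{n=1}^\infty\frac1n\left(\frac{m_n}{n^{1/p}}\right)^q<\infty.
\end{equation}
If $q<p$, then \eqref{M} alone is necessary and sufficient.
\end{theorem}

The next theorem says when \eqref{M} can be replaced by the {\it centering
condition}
\begin{equation}\label{C}
\begin{cases}
\mbox{no condition} & \mbox{if } 0<p<1,\\[1mm]
\displaystyle\sum_{n=1}^\infty\frac{\|\E XI\{\|X\|\leq n\}\|^q}{n}<\infty
& \mbox{if } p=1,\\[3mm]
\E X=0 & \mbox{if } 1<p<2.
\end{cases}
\end{equation}

\begin{theorem}\label{t:geo}
Fix $0<p<2$ and $0<q<\infty$. In every $\B$, conditions \eqref{T} and \eqref{C}
are necessary for $X\in SLLN(p,q)$, and they are sufficient if $p<1$. If
$1\leq p<2$, the following are equivalent:
\begin{description}
\item{\bf (i)} $\B$ is of stable type $p$;
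\item{\bf (ii)} every $\B$-valued $X$ satisfying \eqref{T} and \eqref{C} belongs
to $SLLN(p,q)$;
\item{\bf (iii)} every bounded symmetric $\B$-valued $X$ belongs to $SLLN(p,q)$.
\end{description}
\end{theorem}

\begin{corollary}
For all $0<p<2$ and $0<q<\infty$, a real-valued $X$ belongs to $SLLN(p,q)$ if
and only if \eqref{T} and \eqref{C} hold.
\end{corollary}

\begin{remark}
Outside the range $0<q<1=p$, the sufficiency assertions of Theorem~\ref{t:geo}
recover results of \cite{LQR16} and \cite{Th}. Unlike the converse in
\cite{Th}, the implication (iii) $\Rightarrow$ (i) uses only identically
distributed summands. Condition \eqref{M} is not expressed through the law of
$\|X\|$ and truncated means. By (iii), no criterion of that kind is available in
general Banach spaces; see also Example~\ref{e:two}.
\end{remark}

\section{Proofs of Theorems 2.1 - 2.6}

The letter $C$ stands for positive constants that may change from line to line,
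and $\asymp$ means that two quantities are bounded by constant multiples of each
other. We write $\E_R$ and $\PP_R$ for integration over the Rademacher sequence
only.

Two elementary facts are used repeatedly. For independent events $A_k$,
\begin{equation}\label{union}
\tfrac12\min\Big\{1,\sum\PP(A_k)\Big\}\leq\PP\Big(\bigcup A_k\Big)
\leq\min\Big\{1,\sum\PP(A_k)\Big\}.
\end{equation}
For $v_1,\ldots,v_n\in\B$, changing the sign of a longest vector shows that
\begin{equation}\label{flip}
\PP\Big(\Big\|\sum_{k=1}^nR_kv_k\Big\|\geq\max_{k\leq n}\|v_k\|\Big)\geq\frac12.
\end{equation}
We also need the following known results; see \cite[Chapters 2, 4, 6, 9]{LT}.

\begin{description}
\item{\bf (K1)} (Kahane-Khintchine.) For $r>0$,
$\E\|\sum R_kv_k\|^r\asymp(\E\|\sum R_kv_k\|)^r$, with constants depending only
on $r$. For real $v_k$ both sides are $\asymp(\sum v_k^2)^{r/2}$.

\item{\bf (K2)} (Symmetrization.) For $r\geq1$ and independent integrable $V_k$,
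\[
2^{-r}\E\Big\|\sum R_k(V_k-\E V_k)\Big\|^r\leq\E\Big\|\sum(V_k-\E V_k)\Big\|^r
\leq2^r\E\Big\|\sum R_kV_k\Big\|^r.
\]

\item{\bf (K3)} (Kanter \cite{Ka}.) For independent symmetric $V_k$ and $t>0$,
\[
\PP\Big(\Big\|\sum V_k\Big\|\leq t\Big)
\leq\frac32\Big(1+\sum\PP(\|V_k\|>t)\Big)^{-1/2}.
\]

\item{\bf (K4)} (Maurey and Pisier \cite{MP}.) Let $1\leq p<2$. If $\B$ is of
stable type $p$, then it is of Rademacher type $r$ for some $r\in(p,2]$. If it
is not, then for every $d$ there are $e_1,\ldots,e_d\in\B$ such that
\begin{equation}\label{lp}
\frac12\Big(\sum_{i=1}^d|c_i|^p\Big)^{1/p}\leq\Big\|\sum_{i=1}^dc_ie_i\Big\|
\leq\Big(\sum_{i=1}^d|c_i|^p\Big)^{1/p}\quad\mbox{for all real } c_i.
\end{equation}
\end{description}

The first lemma is a discrete form of an argument associated with Jeulin
\cite{Je}. It requires no independence.

\begin{lemma}\label{l:J}
Let $Y_n\geq0$ be random variables with $\sum a_nY_n^q<\infty$ a.s. If
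$y_n\geq0$ and $\inf_n\PP(Y_n\geq y_n)>0$, then $\sum a_ny_n^q<\infty$. In
particular this applies to the quantiles
$y_n=\inf\{y\geq0:~\PP(Y_n\leq y)\geq\theta\}$ for every $0<\theta<1$.
\end{lemma}

\begin{proof}
Let $c=\inf_n\PP(Y_n\geq y_n)$. Choose $K$ such that
$A=\{\sum a_nY_n^q\leq K\}$ has probability at least $1-c/2$. Then
$K\geq\sum a_n\E(Y_n^qI_A)\geq(c/2)\sum a_ny_n^q$. For the quantiles,
$c\geq1-\theta$.
\end{proof}

The next two lemmas are variants of the moment inequality of
Hoffmann-J{\o}rgensen \cite{HJ}; compare also Hitczenko and Montgomery-Smith
\cite{HM}. We give proofs because we need to allow arbitrarily small $\delta$.

\begin{lemma}\label{l:HJ}
Let $V_1,\ldots,V_n$ be independent. For $A\subseteq\{1,\ldots,n\}$ let $F(A)$
be a finite measurable function of $\{V_k;~k\in A\}$, with $F(\emptyset)=0$ and
\[
F(A)\leq F(A\cup A')\leq F(A)+F(A')\quad\mbox{for all } A,A'.
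\]
Put $F=F(\{1,\ldots,n\})$ and $M=\max_kF(\{k\})$. If
$\PP(F\leq t)\geq\delta>0$, then for every $r>0$,
\[
\E F^r\leq C(r,\delta)\,(t^r+\E M^r).
\]
\end{lemma}

\begin{proof}
We may assume that $\E M^r<\infty$. Then $\E F^r<\infty$, since $F\leq nM$. Let
$\tau$ be the first $k$ with $F(\{1,\ldots,k\})>t$. For $x,u\geq0$, on the event
$\{F>x+t+u,~M\leq u\}$ we have $\tau\leq n$ and $F(\{\tau+1,\ldots,n\})>x$. By
independence and monotonicity,
\[
\PP(F>x+t+u)\leq\PP(F>t)\PP(F>x)+\PP(M>u)\leq(1-\delta)\PP(F>x)+\PP(M>u).
\]
Define $\eta>0$ by $(1+2\eta)^{-r}=1-\delta/2$. For $x\geq t/\eta$ we obtain
\[
\PP(F>(1+2\eta)x)\leq(1-\delta)\PP(F>x)+\PP(M>\eta x).
\]
Integration against $rx^{r-1}dx$ gives
$(1-\delta/2)\E F^r\leq(t/\eta)^r+(1-\delta)\E F^r+\eta^{-r}\E M^r$, and the
lemma follows.
\end{proof}

\begin{lemma}\label{l:mom}
Let $V_1,\ldots,V_n$ be independent and $\B$-valued, let $z\in\B$, and put
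$T=z+\sum V_k$. If $\PP(\|T\|\leq t)\geq\delta>0$, then for every $r>0$,
\[
\E\|T\|^r\leq C(r,\delta)\Big(t^r+\E\max_{k\leq n}\|V_k\|^r\Big).
\]
\end{lemma}

\begin{proof}
We first show that, for $v_k\in\B$ and $Z=\|\sum R_kv_k\|$,
\begin{equation}\label{ball}
\max_k\|v_k\|\leq s\quad\mbox{and}\quad\PP(Z\leq s)\geq\gamma>0
\quad\mbox{imply}\quad\E Z\leq C(\gamma)s.
\end{equation}
For a linear functional $f$ of norm at most $1$, let
$\sigma_f^2=\sum f(v_k)^2$, and let $\sigma=\sup_f\sigma_f$. Suppose that
$\sigma_f>0$. By the Berry-Esseen theorem, the distribution function of
$\sum R_kf(v_k)/\sigma_f$ differs from the standard normal one by at most
$C\sum|f(v_k)|^3/\sigma_f^3\leq Cs/\sigma_f$, with $C$ absolute. Hence
\[
\gamma\leq\PP\Big(\Big|\sum R_kf(v_k)\Big|\leq s\Big)\leq Cs/\sigma_f,
\]
and so $\sigma\leq Cs/\gamma$. Let $Z^{(k)}$ be obtained from $Z$ by changing
the sign of $R_k$. If $f$ is a norming functional of $\sum R_kv_k$, then
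$Z-Z^{(k)}\leq2|f(v_k)|$ for all $k$. The Efron-Stein inequality
\cite[Theorem 3.1]{BLM} therefore gives
\[
\Var Z\leq\frac12\sum_k\E\big((Z-Z^{(k)})^+\big)^2\leq2\sigma^2.
\]
Since $\gamma((\E Z-s)^+)^2\leq\Var Z$, this proves \eqref{ball}.

Now let $\hat V_k=V_k-V_k'$, $M=\max_k\|\hat V_k\|$, and $\gamma=\delta^2/2$. We
may assume that $\E M^r<\infty$. The difference $T-T'$ has the law of
$\sum R_k\hat V_k$, and $\PP(\|T-T'\|\leq2t)\geq2\gamma$. So, with probability
at least $\gamma$,
\[
\PP_R\Big(\Big\|\sum R_k\hat V_k\Big\|\leq2t\Big)\geq\gamma.
\]
For $s=2t+(2\E M^r/\gamma)^{1/r}$ we have $\PP(M>s)\leq\gamma/2$. The function
$F(A)=\E_R\|\sum_{k\in A}R_k\hat V_k\|$ is monotone by Jensen's inequality and
subadditive by the triangle inequality, and $F(\{k\})=\|\hat V_k\|$. By
\eqref{ball}, $\PP(F\leq C(\gamma)s)\geq\gamma/2$. Thus (K1) and
Lemma~\ref{l:HJ} yield
\[
\E\|T-T'\|^r\leq C\E F^r\leq C\Big(t^r+\E\max_k\|V_k\|^r\Big).
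\]
Finally,
$\delta\E\|T\|^r\leq\E(\|T\|^rI\{\|T'\|\leq t\})\leq2^r(\E\|T-T'\|^r+t^r)$.
\end{proof}

\begin{lemma}\label{l:max}
Let $\{V_k\}$ be independent, and put $Y_k=\|V_k\|^q$ and
$\tilde Y_k=\min\{Y_k,1/b_k\}$. The following are equivalent:
\[
\mbox{\bf (i)}~\sum_na_n\max_{k\leq n}Y_k<\infty\mbox{ a.s.};\qquad
\mbox{\bf (ii)}~\sum_na_n\E\max_{k\leq n}\tilde Y_k<\infty;\qquad
\mbox{\bf (iii)}~\Gamma(\{V_k\})<\infty.
\]
Each of them implies that $b_kY_k\to0$ a.s.
\end{lemma}

\begin{proof}
The equivalence of (ii) and (iii) follows by applying \eqref{union} to the
events $\{\tilde Y_k>t\}$ and integrating in $t$.

Assume (i), and let $t$ be a median of the series in (i). For
$A\subseteq\{1,\ldots,L\}$ put
\[
F(A)=\sum_{n=1}^\infty a_n\max_{k\in A,~k\leq n}\tilde Y_k,
\]
an empty maximum being $0$. This function is monotone and subadditive,
$F(\{k\})=b_k\tilde Y_k\leq1$, and $\PP(F\leq t)\geq1/2$. Lemma~\ref{l:HJ} gives
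$\E F\leq C(t+1)$ with $C$ independent of $L$. Letting $L\to\infty$ proves (ii).

Assume (ii). Then a.s.
\[
\min\{b_kY_k,1\}=b_k\tilde Y_k\leq\sum_{n\geq k}a_n\max_{j\leq n}\tilde Y_j\to0.
\]
Hence $b_kY_k\to0$, and $Y_k=\tilde Y_k$ for all but finitely many $k$. As
$b_1<\infty$, (i) follows.
\end{proof}

\begin{lemma}\label{l:suff}
Assume \eqref{max}. If there are $s_n\geq0$ with $\sum a_ns_n^q<\infty$ and
$\liminf_n\PP(\|S_n\|\leq s_n)>0$, then $W<\infty$ a.s.
\end{lemma}

\begin{proof}
After enlarging finitely many $s_n$, we have
$\PP(\|S_n\|\leq s_n)\geq2\delta>0$ for all $n$. Let $Y_k=\|X_k-x_k\|^q$ and
$A_K=\{\sup_kb_kY_k\leq K\}$. By Lemma~\ref{l:max}, $\PP(A_K)\to1$ as
$K\to\infty$. Take any $K\geq1$ with $\PP(A_K)\geq1-\delta$, and put
\[
V_k=(X_k-x_k)I\{b_kY_k\leq K\},\qquad T_n=\sum_{k=1}^n(x_k+V_k).
\]
On $A_K$ we have $T_n=S_n$ for all $n$, so $\PP(\|T_n\|\leq s_n)\geq\delta$.
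Also $\|V_k\|^q\leq K\tilde Y_k$. By Lemmas~\ref{l:mom} and \ref{l:max},
\[
\sum_na_n\E\|T_n\|^q\leq C\sum_na_n\Big(s_n^q+K\E\max_{k\leq n}\tilde Y_k\Big)<\infty.
\]
Thus $W<\infty$ a.s.\ on $A_K$. Let $K\to\infty$.
\end{proof}

\begin{lemma}\label{l:trunc}
Assume \eqref{max}. Let $t_n\geq0$ satisfy $\sum a_nt_n^q<\infty$ and
$\liminf_n\PP(\max_{k\leq n}\|X_k-x_k\|\leq t_n)>0$, and put
\[
U_n=\sum_{k=1}^n\big(x_k+(X_k-x_k)I\{\|X_k-x_k\|\leq t_n\}\big).
\]
Then, for every $r>0$, $W<\infty$ a.s.\ if and only if
$\sum a_n(\E\|U_n\|^r)^{q/r}<\infty$.
\end{lemma}

\begin{proof}
Each $U_n$ is bounded, and there is $\delta>0$ with $\PP(S_n=U_n)\geq2\delta$
for large $n$. If $W<\infty$ a.s., Lemma~\ref{l:J} provides $s_n$ with
$\sum a_ns_n^q<\infty$ and $\PP(\|S_n\|\leq s_n)\geq1-\delta$. For large $n$ we
then have $\PP(\|U_n\|\leq s_n)\geq\delta$, so
$\E\|U_n\|^r\leq C(s_n^r+t_n^r)$ by Lemma~\ref{l:mom}. This gives the
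convergence of the series.

Conversely, put $s_n=(\E\|U_n\|^r/\delta)^{1/r}$. By Markov's inequality,
$\PP(\|S_n\|\leq s_n)\geq\delta$ for large $n$, and Lemma~\ref{l:suff} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
(i) $\Rightarrow$ (ii). Lemma~\ref{l:J} gives $\sum a_nm_n^q<\infty$. Next,
$\sum a_n\|\hat S_n\|^q<\infty$ a.s., and hence by symmetry
$\sum a_n\|\sum_{k\leq n}R_k\hat X_k\|^q<\infty$ a.s. Condition on
$\{\hat X_k\}$ and apply Lemma~\ref{l:J} together with \eqref{flip}. This gives
\begin{equation}\label{symmax}
\sum_{n=1}^\infty a_n\max_{k\leq n}\|\hat X_k\|^q<\infty\quad\mbox{a.s.}
\end{equation}
By Lemma~\ref{l:max}, $\Gamma(\{\hat X_k\})<\infty$.

(ii) $\Rightarrow$ (iii). Lemma~\ref{l:max} gives \eqref{symmax}. By Fubini's
theorem, \eqref{max} holds for almost every realization $\{x_k\}$ of $\{X_k'\}$.

(iii) $\Rightarrow$ (i). Apply Lemma~\ref{l:suff} with $s_n=m_n$.
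\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Since $x_k$ is a median, $\PP(|Z_k|>t)\leq2\PP(|\hat X_k|>t)$. Hence
$\Gamma(\{Z_k\})\leq2\Gamma(\{\hat X_k\})$, and the first condition is necessary
by Theorem~\ref{t:gen}. Assume that it holds, so that \eqref{max} holds by
Lemma~\ref{l:max}. The definition of $t_n$ and \eqref{union} give
\[
\PP\Big(\max_{k\leq n}|Z_k|\leq t_n\Big)\geq\frac12,\qquad
\PP\Big(\max_{k\leq n}|Z_k|\geq t_n\Big)\geq\frac14.
\]
By Lemma~\ref{l:J}, $\sum a_nt_n^q<\infty$. Now use Lemma~\ref{l:trunc} with
$r=2$ and $\E U_n^2=(\E U_n)^2+\sum_k\Var Z_{n,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iid}]
If $G>0$ and $N\geq0$, then
\begin{equation}\label{window}
\sum_{n=1}^\infty a_n\min\{1,G\,(n-N)^+\}
=\sum_{n=1}^\infty a_nG\int_N^{N+1/G}I\{x\leq n\}\,dx
=G\int_N^{N+1/G}b(x)\,dx.
\end{equation}
Exactly $(n-N(t))^+$ indices $k\leq n$ satisfy $b_kt<1$. Therefore
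$\Gamma(\{X_k\})=\J$, and by Lemma~\ref{l:max},
\begin{equation}\label{Jmax}
\J<\infty\quad\mbox{if and only if}\quad
\sum_na_n\max_{k\leq n}\|X_k\|^q<\infty\mbox{ a.s.}
\end{equation}
Fix $c$ with $\PP(\|X\|\leq c)\geq1/2$. Then
\begin{equation}\label{desym}
\PP(\|X\|>t+c)\leq2\PP(\|X-X'\|>t),\quad t\geq0.
\end{equation}

(a) Sufficiency follows from \eqref{Jmax} and Theorem~\ref{t:gen} with $x_k=0$.
If $W<\infty$ a.s., then Theorem~\ref{t:gen} gives $\sum a_nm_n^q<\infty$ and
\eqref{max} for some $\{x_k\}$. Put $y_n=(\max_{k\leq n}\|x_k\|-c)^+$. Then
$\PP(\max_{k\leq n}\|X_k-x_k\|\geq y_n)\geq1/2$, so $\sum a_ny_n^q<\infty$ by
Lemma~\ref{l:J}. Since
\[
\max_{k\leq n}\|X_k\|\leq\max_{k\leq n}\|X_k-x_k\|+y_n+c,
\]
\eqref{Jmax} shows that $\J<\infty$.

(b) We have $\PP(\|X\|>u_n)\leq1/n\leq\PP(\|X\|\geq u_n)$. By \eqref{union},
$\PP(\max_{k\leq n}\|X_k\|\geq u_n)\geq1/2$, so $\{u_n\}$ is admissible by
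\eqref{Jmax} and Lemma~\ref{l:J}. For admissible $\{t_n\}$ and $n\geq2$,
\[
\PP\Big(\max_{k\leq n}\|X_k\|\leq t_n\Big)\geq(1-1/n)^n\geq1/4.
\]
Apply Lemma~\ref{l:trunc} with $x_k=0$.

(c) By \eqref{union} and \eqref{window} with $N=0$,
$\J_0\asymp\sum a_n\E\max_{k\leq n}\|X_k\|^q$. Sufficiency thus follows from
Lemma~\ref{l:mom}. For necessity, note that $m_n^q\leq2\E\|S_n\|^q$. Moreover,
by \eqref{desym}, \eqref{union}, and \eqref{flip},
\[
\E\max_{k\leq n}\|X_k\|^q\leq C\Big(c^q+\E\max_{k\leq n}\|\hat X_k\|^q\Big)
\leq C\big(c^q+\E\|\hat S_n\|^q\big)\leq C\big(c^q+\E\|S_n\|^q\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Lr}]
By Theorem~\ref{t:iid} we may assume that $\J<\infty$, and it suffices to
estimate $\E\|U_n\|^r$ for an admissible $\{t_n\}$. Put
$\xi_n=XI\{\|X\|\leq t_n\}$ and $V_k=X_kI\{\|X_k\|\leq t_n\}$. Use (K2),
Jensen's inequality, and $\|\sum_{k\leq n}R_k\E V_k\|\leq\|n\E\xi_n\|$, and then
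(K1) and Fubini's theorem. This gives
\[
\E\|U_n\|^r\asymp\|n\E\xi_n\|^r+\E\Big\|\sum_{k=1}^nR_kV_k\Big\|^r
\asymp\|n\E\xi_n\|^r+\int\E\Big(\sum_{k=1}^nV_k(s)^2\Big)^{r/2}\mu(ds).
\]
It remains to check that
$\E(\sum_{k\leq n}\zeta_k^2)^{r/2}\asymp\kappa_{n,r}(\zeta)$ for independent
copies $\zeta_k$ of $\zeta$, with constants depending only on $r$. For $r\geq2$
this is Rosenthal's inequality \cite{Ro} for the nonnegative variables
$\zeta_k^2$ and the exponent $r/2$. For $r<2$ we have
$x^{r/2}=c_r\int_0^\infty(1-e^{-x/y^2})y^{r-1}dy$ for $x\geq0$, and hence
\[
\E\Big(\sum_{k=1}^n\zeta_k^2\Big)^{r/2}
=c_r\int_0^\infty\big(1-(1-\theta(y))^n\big)y^{r-1}dy,\qquad
\theta(y)=\E\big(1-e^{-\zeta^2/y^2}\big).
\]
Now $\theta(y)\asymp\E\min\{1,\zeta^2/y^2\}$ and
$1-(1-\theta)^n\asymp\min\{1,n\theta\}$, which completes the proof.
\end{proof}

For the rest of this section put
\[
\alpha=q/p,\qquad a_n=n^{-\alpha}-(n+1)^{-\alpha}\asymp n^{-1-\alpha},\qquad
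h(y)=y\,\PP(\|X\|^p>y).
\]
Then $b_n=n^{-\alpha}$, and $X\in SLLN(p,q)$ means that $W<\infty$ a.s.

\begin{lemma}\label{l:T}
With these weights, $\J<\infty$ if and only if \eqref{T} holds. In that case
$\E\|X\|^p<\infty$ and $\sum_{j\geq0}h(2^{jp})^\alpha<\infty$.
\end{lemma}

\begin{proof}
The integrand of $\J$ is at most $b_1$, so only $t\geq1$ matters. Write
$t=y^\alpha$ with $y\geq1$. Then $N(t)=\lfloor y\rfloor$ and $G(t)=h(y)/y$. When
$h(y)>0$ the integrand equals
\[
\int_0^1b\Big(\lfloor y\rfloor+\frac{wy}{h(y)}\Big)dw\asymp y^{-\alpha}\psi(h(y)),
\quad\mbox{where}\quad\psi(z)=\int_0^1(1+w/z)^{-\alpha}dw.
\]
With $\psi(0)=0$, it follows that $\J<\infty$ if and only if
$\int_1^\infty\psi(h(y))\,dy/y<\infty$.

Let $\phi(z)$ be $z^\alpha$, $z\ln(e+1/z)$, or $z$ according as $\alpha<1$,
$\alpha=1$, or $\alpha>1$, with $\phi(0)=0$. Then \eqref{T} says that
$\int_1^\infty\phi(h(y))\,dy/y<\infty$. Both $\phi$ and $\psi$ are increasing
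and positive on $(0,\infty)$, and
\begin{equation}\label{half}
h(y')\geq h(y)/2\quad\mbox{for}\quad y/2\leq y'\leq y.
\end{equation}
So the convergence of either integral forces $h(y)\to0$. Direct integration
shows that $\psi\asymp\phi$ on $(0,1]$, and the equivalence follows.

On $(0,1]$ we also have $\phi(z)\geq\max\{z,z^\alpha\}$. Hence \eqref{T} implies
that $\int_1^\infty h(y)\,dy/y$ and $\int_1^\infty h(y)^\alpha dy/y$ are finite.
The first gives $\E\|X\|^p<\infty$. The second, with \eqref{half}, gives the
last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pq}]
The first assertion follows from Theorem~\ref{t:iid}(a) and Lemma~\ref{l:T}.
Suppose that $q<p$ and that \eqref{M} holds. Since
$\PP(\|\hat S_n\|\leq2m_n+1)\geq1/4$, (K3) gives
$n\PP(\|X-X'\|>2m_n+1)\leq35$. By \eqref{desym}, the numbers $s_n=2m_n+1+c$
satisfy $\PP(\|X\|>s_n)\leq70/n$. Thus $s_n^q>t$ whenever $n>70/G(t)$, and
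\[
\int_0^\infty G(t)^\alpha dt\leq C\int_0^\infty\sum_{n>70/G(t)}n^{-1-\alpha}\,dt
\leq C\sum_{n=1}^\infty n^{-1-\alpha}s_n^q<\infty.
\]
This is \eqref{T}.
\end{proof}

For Theorem~\ref{t:geo} we replace $\{u_n\}$ by truncation levels that grow
regularly. They come from a slowly varying majorant of $h$, a device known in
harmonic analysis as a frequency envelope. Part (c) below is what allows us to
treat $p=1$ for all $q$ at once.

\begin{lemma}\label{l:env}
Assume \eqref{T} and let $r>p$. There is an admissible sequence $\{t_n\}$ such
that, with $C$ independent of $n$:
\begin{description}
\item{\bf (a)} $n\E\|X\|^rI\{\|X\|\leq t_n\}\leq Ct_n^r$;
\item{\bf (b)} if $p>1$, then $n\E\|X\|I\{\|X\|>t_n\}\leq Ct_n$;
\item{\bf (c)} if $p=1$, then $\sum_na_n\|n\E XI\{\|X\|\leq t_n\}\|^q<\infty$ if
and only if \eqref{C} holds.
\end{description}
\end{lemma}

\begin{proof}
Choose $0<\varepsilon<\min\{p,r-p\}$, with $\varepsilon<p-1$ if $p>1$. For
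$j\geq0$ put
\[
h_j=2^{jp}\PP(\|X\|>2^j),\qquad
w_j=\sup_{i\geq0}\,(h_i+2^{1-i})2^{-\varepsilon|i-j|},\qquad\nu_j=2^{jp}/w_j.
\]
By Lemma~\ref{l:T}, $\sum h_j^\alpha<\infty$. Bounding the supremum of the
$\alpha$th powers by their sum, we get $\sum w_j^\alpha<\infty$. Also
$w_j\geq h_j$, $w_0\geq2$, and
$2^{-\varepsilon}\leq w_{j+1}/w_j\leq2^\varepsilon$. Therefore
\[
\PP(\|X\|>2^j)\leq1/\nu_j,\qquad\nu_0<1,\qquad
2^{p-\varepsilon}\leq\nu_{j+1}/\nu_j\leq2^{p+\varepsilon}.
\]
The sets $D_j=\{n:~\nu_{j-1}<n\leq\nu_j\}$, $j\geq1$, partition the positive
integers, and $\sum_{n\in D_j}1/n\asymp1$ for all large $j$. Define $t_n=2^j$
for $n\in D_j$. For such $n$ we have $n\PP(\|X\|>t_n)\leq1$ and
$t_n^p/n\leq2^{p+\varepsilon}w_j$. Hence
$\sum a_nt_n^q\leq C\sum w_j^\alpha<\infty$, and $\{t_n\}$ is admissible.

Let $n\in D_j$. Since $p+\varepsilon<r$,
\[
n\E\|X\|^rI\{\|X\|\leq2^j\}\leq\nu_j+\sum_{i=0}^{j-1}2^{(i+1)r}\frac{\nu_j}{\nu_i}
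\leq2^{jr}+\sum_{i=0}^{j-1}2^{(i+1)r+(p+\varepsilon)(j-i)}\leq C2^{jr},
\]
which is (a). If $p>1$, then $p-\varepsilon>1$ and
\[
n\E\|X\|I\{\|X\|>2^j\}\leq\sum_{i\geq j}2^{i+1}\frac{\nu_j}{\nu_i}
\leq\sum_{i\geq j}2^{i+1-(p-\varepsilon)(i-j)}\leq C2^j,
\]
which is (b).

Finally let $p=1$, so that $\alpha=q$, and write
$\lambda(t)=\E XI\{\|X\|\leq t\}$. Summing over the sets $D_j$ shows that the
series in (c) converges if and only if $\sum_j\|\lambda(2^j)\|^q<\infty$. For
$2^j\leq n<2^{j+1}$ we have $\|\lambda(n)-\lambda(2^j)\|\leq2h_j$, and
$\sum h_j^q<\infty$. So $\sum_j\|\lambda(2^j)\|^q<\infty$ if and only if
$\sum_n\|\lambda(n)\|^q/n<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:geo}]
({\bf Necessity}) Let $X\in SLLN(p,q)$. Then \eqref{T} holds by
Theorem~\ref{t:pq}. If $p>1$, then $\E\|X\|<\infty$ by Lemma~\ref{l:T}, so
$S_n/n\to\E X$ a.s. This forces $\E X=0$. If $p=1$, take $\{t_n\}$ from
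Lemma~\ref{l:env} with $r=2$. By Theorem~\ref{t:iid}(b),
$\sum a_n\|\E U_n\|^q\leq\sum a_n(\E\|U_n\|)^q<\infty$, and
Lemma~\ref{l:env}(c) gives \eqref{C}.

({\bf Sufficiency}) Assume \eqref{T} and \eqref{C}. By Lemma~\ref{l:T} and
Theorem~\ref{t:iid}(b), it is enough to find an admissible sequence for which
$\sum a_n(\E\|U_n\|)^q<\infty$. If $p<1$, Lemma~\ref{l:env}(a) with $r=1$ gives
$\E\|U_n\|\leq Ct_n$, and we are done.

Let $p\geq1$ and let $\B$ be of stable type $p$. By (K4), $\B$ is of Rademacher
type $r$ for some $r>p$. Take $\{t_n\}$ from Lemma~\ref{l:env} for this $r$. By
(K2),
\[
\E\|U_n-\E U_n\|\leq C\big(n\E\|X\|^rI\{\|X\|\leq t_n\}\big)^{1/r}\leq Ct_n.
\]
Moreover $\sum a_n\|\E U_n\|^q<\infty$. This follows from $\E X=0$ and
Lemma~\ref{l:env}(b) when $p>1$, and from Lemma~\ref{l:env}(c) when $p=1$. We
have proved (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is immediate.

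({\bf (iii) $\Rightarrow$ (i)}) Suppose that $\B$ is not of stable type $p$. For
each $j\geq1$ choose an integer $d_j$ with $2^{-jq}\ln d_j\geq j$, and vectors
$e_{j,1},\ldots,e_{j,d_j}$ satisfying \eqref{lp}. Let $X_k=R_ke_{L_k,K_k}$,
where the pairs $(L_k,K_k)$ are independent and
\[
\PP(L_k=j,~K_k=i)=\pi_j:=2^{-j}/d_j,\qquad j\geq1,~1\leq i\leq d_j.
\]
The $X_k$ are independent copies of a symmetric $X$ with $\|X\|\leq1$.

Fix $j$ and $n\leq d_j$, and put $Q_i=\sum_{k\leq n}R_kI\{L_k=j,~K_k=i\}$. At
most $n$ of the $Q_i$ are nonzero. Average over the signs $R_k$ with
$L_k\neq j$, and then use \eqref{lp} and H\"older's inequality. This gives
\[
\E\|S_n\|\geq\E\Big\|\sum_{i=1}^{d_j}Q_ie_{j,i}\Big\|
\geq\frac12n^{1/p-1}\sum_{i=1}^{d_j}\E|Q_i|.
\]
Since $n\pi_j\leq1/2$, we have
$\E|Q_i|\geq n\pi_j(1-\pi_j)^{n-1}\geq n\pi_j/2$. Hence
$\E\|S_n\|\geq2^{-j-2}n^{1/p}$ for $n\leq d_j$, and
\[
\sum_{n=1}^\infty\frac1n\left(\frac{\E\|S_n\|}{n^{1/p}}\right)^q
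\geq2^{-(j+2)q}\ln d_j\geq4^{-q}j\quad\mbox{for every } j.
\]
Here $\J<\infty$ and $t_n\equiv1$ is admissible, with $U_n=S_n$. By
Theorem~\ref{t:iid}(b), $X\notin SLLN(p,q)$.
\end{proof}

\section{Three Examples}

The first example shows that the centering condition cannot be reduced to
$\E X=0$ when $0<q<1=p$.

\begin{example}\label{e:one}
Let $0<q<1$ and $s>1/q$. Let $Y$ be real-valued with
$\PP(Y>t)=e/(t\ln^st)$ for $t\geq e$, and put $X=Y-\E Y$. Then $\E X=0$, and
$\int_0^\infty\PP^q(|X|^q>t)\,dt<\infty$ because $sq>1$. As $t\to\infty$,
\[
\E XI\{|X|\leq t\}=-\E XI\{X>t\}\sim-\frac e{s-1}(\ln t)^{1-s}.
\]
By Theorem~\ref{t:geo}, $X\in SLLN(1,q)$ if and only if $s>1+1/q$. Thus every
$s\in(1/q,\,1+1/q]$, for instance $s=3$ with $q=1/2$, gives a counterexample to
the criterion stated in \cite{Th} for $p=1$.

The failure can also be checked directly. Truncate at $t_n=n(\ln n)^{1/2-s}$.
Then $n\PP(|X|>t_n)\to0$ and $\Var U_n=O(n^2(\ln n)^{1/2-2s})$. By Chebyshev's
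inequality, $S_n/(n(\ln n)^{1-s})\to-e/(s-1)$ in probability. By
Lemma~\ref{l:J}, $X\in SLLN(1,q)$ therefore requires
$\sum_{n\geq2}n^{-1}(\ln n)^{(1-s)q}<\infty$.
\end{example}

The second example lives in $\ell_p$, which is of Rademacher type $p$ but not of
stable type $p$.

\begin{example}\label{e:two}
Let $1\leq p<2$ and $\gamma>0$, and let $\{e_i\}$ be the unit vector basis of
$\ell_p$. Put $X=R_1e_K$, where
$\PP(K=i)=\pi_i\asymp i^{-1}\ln^{-1-\gamma}(i+1)$. Then $X$ is symmetric and
$\|X\|=1$. Its $i$th coordinate has
$\kappa_{n,p}\asymp\min\{n\pi_i,(n\pi_i)^{p/2}\}$. Splitting the sum at
$i=n/\ln^{1+\gamma}n$, we find for large $n$ that
\[
\sum_{i=1}^\infty\min\{n\pi_i,(n\pi_i)^{p/2}\}
\asymp\frac n{\ln^{1+\gamma}n}+\frac n{\ln^\gamma n}\asymp\frac n{\ln^\gamma n}.
\]
By Theorem~\ref{t:Lr}, $X\in SLLN(p,q)$ if and only if $q>p/\gamma$. So every
positive threshold for $q$ occurs among symmetric random variables of norm one.
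\end{example}

The last example treats the boundary value $p=2$ with a logarithmic correction.

\begin{example}
Let $\gamma>0$ and let $X$ be real-valued. We claim that
\[
\sum_{n=1}^\infty\frac{S_n^2}{n^2\ln^{1+\gamma}(n+1)}<\infty\mbox{ a.s.}
\quad\mbox{if and only if}\quad
\E\frac{X^2}{\ln^\gamma(e+|X|)}<\infty\mbox{ and }\E X=0.
\]
We use Theorem~\ref{t:Lr} with $q=r=2$ and $a_n=n^{-2}\ln^{-1-\gamma}(n+1)$. By
Fubini's theorem, for each $\theta>0$ the moment condition is equivalent to
\begin{equation}\label{Q}
\sum_{n=1}^\infty na_n\E X^2I\{|X|\leq n^\theta\}<\infty.
\end{equation}

If the random series converges, then $\J<\infty$ and
$t_n=\max\{u_n,n^{1/4}\}$ is admissible. The third condition of
Theorem~\ref{t:Lr} gives \eqref{Q} with $\theta=1/4$. In particular
$\E|X|<\infty$, and the SLLN forces $\E X=0$.

Conversely, assume the moment condition and $\E X=0$. For large $t$ we have
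$N(t)\geq\sqrt t$, so the integrand of $\J$ is at most
$G(t)\int_{\sqrt t}^\infty b(x)\,dx\leq CG(t)\ln^{-\gamma}t$. Hence
$\J<\infty$. For large $n$ we have $u_n\leq n$, and by the Cauchy-Schwarz
inequality,
\[
n|\E\xi_n|\leq n\E|X|I\{u_n<|X|\leq n\}+n\E|X|I\{|X|>n\}
\leq\big(n\E X^2I\{|X|\leq n\}\big)^{1/2}+n^{1/2}\E|X|^{3/2}.
\]
The other two conditions of Theorem~\ref{t:Lr} now follow from \eqref{Q} with
$\theta=1$ and from $\sum na_n<\infty$.
\end{example}

\end{document}
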